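\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\tau^{\top}}
\newcommand{\tl}{\tau^{\bot}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\Top}{\operatorname{Top}}

\title{Tight Bounds for Differentially Private\\ Frequent-Substring Mining in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ users holds a string of length at most $\ell$ over an alphabet of size $q$. The task is to publish, under $\eps$-differential privacy, every substring of frequency at least $\tu$ and none of frequency at most $\tl$. Guo, Holland and Wu do this in near-linear time with a threshold that exceeds $\ell/\eps$ by four logarithmic factors. We give an algorithm that, for any $\tl\ge0$ and with probability $1-\beta$, runs in $O(n\ell)$ time and achieves
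\[
\tu-\tl=O\Big(\frac{\ell}{\eps}\Big(\ln q\cdot\ln\big(2+\min\{\ell,\log_q(\eps n)\}\big)+\ln\frac1\beta\Big)\Big)
\]
when $\eps\le1/2$ and $\eps n\ge\ell+\ln(q/\beta)$. We prove that, in the worst case over $\tl$, this gap is optimal in all five parameters. For a fixed alphabet and quasi-polynomially many users, the threshold $\tu$ itself is optimal, and it equals $\Theta(\eps^{-1}\ell\ln\ln\ell)$ for constant $\beta$. In particular, the previous lower bound of order $\eps^{-1}\ell\ln q$ cannot be attained.
\end{abstract}

\section{Introduction}

Text prediction, transit planning and motif discovery all begin by listing the substrings that are common in a corpus. When individuals contribute the corpus, this list can reveal what one of them wrote, where one of them travelled, or which variant one of them carries. \emph{Differential privacy}~\cite{DMNS} prevents such disclosures, at the cost of some uncertainty about frequencies. A private miner promises to report the substrings that occur at least $\tu$ times and to suppress those that occur at most $\tl$ times. Both $\tu$ and the gap $\tu-\tl$ should be small.

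Bernardini, Bille, G{\o}rtz and Steiner~\cite{BBGS} began the theoretical study of this problem. For $n$ strings of length at most $\ell$ over $q$ symbols, they obtained a gap of $\eps^{-1}\ell$ times three logarithmic factors, in $O(n^2\ell^4)$ time. They also proved a lower bound of $\Omega(\min\{n,\eps^{-1}\ell\ln q\})$. Guo, Holland and Wu~\cite{GHW} reduced the time to $O(n\ell\log q+q)$, with one more logarithmic factor in the threshold. Most recently, Lebeda and Wu~\cite{LW} showed how to find the heavy nodes of a public tree $T$ with error $O(\eps^{-1}\ln(|T|/\beta))$. If each suffix is treated as a record, and a candidate trie of polynomial size is supplied for free, their mechanism gives a gap of $O(\eps^{-1}\ell\ln(n\ell q/\beta))$. This is still a logarithmic factor above the lower bound.
\begin{quote}
\textit{\underline{Research Question}: What is the optimal gap, up to a constant factor, and can it be reached in linear time?}
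\end{quote}

\paragraph{Our Contributions.}
We settle both parts. Throughout the paper, let
\begin{equation}\label{eq:Gamma}
H\doteq2+\min\{\ell,\ \log_q(\ell+\eps n\ell)\},\qquad
\Gamma\doteq\frac{\ell}{\eps}\Big(\ln q\cdot\ln H+\ln\frac1\beta\Big).
\end{equation}

\begin{theorem}[Informal version of Theorem~\ref{thm:main} and Corollary~\ref{cor:tight}]
For every $\tl\ge0$, an $\eps$-differentially private algorithm achieves $\tu-\tl=O(\Gamma)$ in $O(n\ell)$ time and space, with probability at least $1-\beta$. If $\eps n\ge\ell+\ln(q/\beta)$, then there is a value of $\tl$ at which every $\eps$-differentially private algorithm needs $\tu-\tl=\Omega(\Gamma)$.
\end{theorem}

Table~\ref{tab:comparison} compares the bounds. For fixed $q$ and $\beta$, the overhead above $\ell/\eps$ falls to $\ln\ln(n\ell)$, and it is never more than $\ln\ell$, however large $n$ is.

We also prove that $\tu=\Omega(\eps^{-1}\ell\ln\ln\ell)$ for every choice of $\tl$. So for a fixed alphabet and $\eps n\le\exp((\ln\ell)^{O(1)})$, the smallest feasible threshold $\tu$, which is the quantity bounded in~\cite{GHW}, is determined as well. For much larger $n$ our gap is optimal in the worst case over $\tl$, but we do not know whether it is optimal at $\tl=0$; see Section~\ref{sec:conclusion}.

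\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Reference & Threshold or gap, in units of $\ell/\eps$ & Time & Space\\
\midrule
Bernardini et al.~\cite{BBGS} & $O\big(\ln\ell\cdot(\ln^2\frac{n\ell}{\beta}+\ln q)\big)$ & $O(n^2\ell^4+q)$ & $O(n^2\ell^4)$\\[2pt]
Guo et al.~\cite{GHW} & $O\big(\ln^2\ell'\cdot\ln^2\frac{n\ell'}{\beta}\big)$ & $O(n\ell'+q)$ & $O(n\ell+q)$\\[2pt]
Theorem~\ref{thm:main} & $O\big(\ln q\cdot\ln H+\ln\frac1\beta\big)$ & $O(n\ell)$ & $O(n\ell)$\\
\midrule
Lower bound of~\cite{BBGS} & $\Omega(\ln q)$ & &\\[2pt]
Corollary~\ref{cor:tight} (worst $\tl$) & $\Omega\big(\ln q\cdot\ln H+\ln\frac1\beta\big)$ & &\\
\bottomrule
\end{tabular}
\caption{Comparison for $q\le(n\ell)^{O(1)}$, with $\ell'=\ell(\lceil\log_2q\rceil+1)$. The lower bounds assume that $n$ is large enough. Our error bounds hold for every $q$.}
\label{tab:comparison}
\end{table}

\paragraph{Algorithm Overview.}
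The algorithm grows the output one length at a time and compares the frequency of each candidate with a noisy threshold. It has three further ingredients.

First, the noise has doubly exponential tails, so a union bound over all comparisons costs only an iterated logarithm. Such noise is not private on its own: an output that is unlikely on the substrings of one string $S$ is also very sensitive to $S$.

Second, we add \emph{decoys}. These are rare events, independent of the data, that dictate the outcomes of many overlapping comparisons at once. If the outcomes on the substrings of $S$ are too unlikely, a decoy is the better explanation, and the sensitivity disappears. The substrings of $S$ form a two-dimensional array in which the accepted ones lie under a staircase. We use this geometry to bound the privacy loss of all $\Theta(\ell^2)$ comparisons together, without dividing the budget among lengths.

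Third, in periodic strings the array repeats itself and this argument fails. A one-dimensional mechanism first locates, for each period word, the exponent at which its powers stop being frequent.

\paragraph{Organization.}
Section~\ref{sec:setup} states the problem and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:alg} describes the algorithm, Section~\ref{sec:analysis} analyzes it, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:conclusion} states what remains open. Two deferred proofs and further related work are in the appendices.

\section{Problem Setup}\label{sec:setup}

\subsection{Notation}
The alphabet $\Sigma$ has $q\ge2$ symbols, two of which we call $0$ and $1$. A dataset $\D$ consists of $n$ nonempty strings of length at most $\ell$. We write $f_S(P)$ for the number of occurrences of $P$ in $S$, and $f_\D(P)\doteq\sum_{S\in\D}f_S(P)$. For an interval $I=[i,j]$ of positions, $S[I]=S[i\ldots j]$ is the corresponding substring.

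Running times refer to a RAM with unit-cost real arithmetic, logarithms, exponentials and uniform sampling. Symbols are integers of size $(n\ell)^{O(1)}$. For a larger alphabet, the symbols that occur can first be renamed, by hashing in $O(n\ell)$ expected time or with a table in $O(n\ell+q)$ time and space.

\subsection{Privacy Guarantee}
Two distributions are \emph{$\eps$-indistinguishable} if their probabilities for every event are within a factor $e^\eps$ of each other.

\begin{definition}[\cite{DMNS}]
An algorithm is \emph{$\eps$-differentially private} ($\eps$-DP) if its output distributions are $\eps$-indistinguishable on any two datasets that differ in the string of one user.
\end{definition}

\subsection{Differentially Private Frequent Substring Mining}

\begin{definition}[Inclusion-Exclusion Criterion~\cite{GHW}]
Let $\tu>\tl\ge0$. A set $\C$ of nonempty strings is a \emph{$(\tu,\tl)$-IE set} for $\D$ if it contains every $P$ with $f_\D(P)\ge\tu$ and no $P$ with $f_\D(P)\le\tl$.
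\end{definition}

A \emph{$(\tu,\tl,\beta)$-miner} is an algorithm that, on every dataset, outputs a $(\tu,\tl)$-IE set with probability at least $1-\beta$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Privacy}
We use two standard facts~\cite{DR}. Under adaptive composition, indistinguishability parameters add. If two datasets differ in $g$ users, the outputs of an $\eps$-DP algorithm on them are $g\eps$-indistinguishable (group privacy).

\subsection{Periodic Strings}
An integer $p\ge1$ is a \emph{period} of $P$ if $P[i]=P[i+p]$ whenever both sides are defined. Let $\per(P)$ be the smallest period. It cannot increase when we pass to a substring. The \emph{scale} of $P$ is the power of two $k$ with $k\le\per(P)<2k$. The letter $k$ always denotes a power of two with $1\le k\le\ell$.

A \emph{Lyndon word} is a string that is strictly smaller than all its nontrivial rotations. We call $P$ \emph{periodic} if $|P|\ge6\per(P)$. Its \emph{root} is then the Lyndon word among the rotations of $P[1\ldots\per(P)]$.

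The theorem of Fine and Wilf~\cite{FW} says that a string of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$.

\begin{lemma}\label{lem:periods}
\begin{enumerate}[label=(\alph*),nosep]
\item If $P$ and $P'$ share a substring of length at least $\per(P)+\per(P')$, then $\per(P)=\per(P')$.
\item For every string $S$, we have $\sum_Uf_S(U^5)\le|S|/k$, where $U$ ranges over the Lyndon words with $k\le|U|<2k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The common substring has the greatest common divisor as a period, and it contains a full period of each string. So both strings have this divisor as a period.

(b) Two such occurrences that start fewer than $k$ positions apart overlap in more than $4k$ positions. By (a) their words have equal length. They are then rotations of each other, hence equal, and the two occurrences coincide. So the starting positions are at least $k$ apart, and they lie in $[1,|S|-5k+1]$.
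\end{proof}

\section{Algorithm}\label{sec:alg}

\begin{theorem}\label{thm:main}
Let $\eps>0$, $\beta\in(0,1)$ and $\tl\ge0$, where $\eps\le1$ or $\tl\ge\ell$. Let $\Gamma$ be as in~\eqref{eq:Gamma}. There are a threshold $\tu=\tl+O(\Gamma)$ and an $\eps$-DP algorithm that, on every dataset and with probability at least $1-\beta$, outputs the trie of a $(\tu,\tl)$-IE set using $O(n\ell)$ time and space.
\end{theorem}

\subsection{Prior Techniques}
The algorithms of~\cite{BBGS,GHW} pay four kinds of logarithmic factor. The budget is divided among $\log\ell$ doubling phases. A suffix meets logarithmically many heavy paths. Each heavy path runs a binary tree mechanism. Finally, Laplace noise must survive a union bound over all candidates. The tree mechanism of~\cite{LW} needs neither heavy paths nor binary trees, but it keeps the last factor. That factor cannot be removed while the $\ell$ suffixes of a user are treated as unrelated records, since they then form an arbitrary histogram of sensitivity $\ell$. Our analysis uses the fact that all these suffixes are described by only $\ell\log_2q$ bits.

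\subsection{Overview}
Let $K_0$ be a sufficiently large absolute constant, and set
\begin{gather*}
\Lambda\doteq\ln(2q),\qquad L_0\doteq\ln\frac{32q}{\beta},\qquad L\doteq L_0+\min\{\ell\ln q,\ \ln(\ell+\eps n\ell)\},\qquad N\doteq\lfloor e^L\rfloor,\\
\mu\doteq\frac{\ln(1/\beta)}{\Lambda},\qquad\kappa\doteq\frac L\Lambda,\qquad B\doteq\frac{K_0\ell}{\eps},\qquad\alpha\doteq4B\big(\Lambda\ln(1+2\kappa)+L_0\big).
\end{gather*}
The algorithm aims at the threshold $\tau\doteq\tl+2\alpha$, and we take $\tu\doteq\tl+3\alpha$. Since $\kappa\le H+L_0/\Lambda-2$, we have $\Lambda\ln(1+2\kappa)\le\Lambda\ln(2H)+2L_0$, and so $\alpha=O(\Gamma)$. We will also use
\[
\kappa>\max\{1,\mu\},\qquad\max\{q,\ \ell,\ \min\{q^\ell,\eps n\}\}\le N,\qquad e^{-L}\le e^{-L_0}\le\beta/64 .
\]

Algorithm~\ref{alg:main} builds sets $\C_m$ of \emph{accepted} strings of length $m$. As in level-wise mining~\cite{AS,Kim}, a string $P$ of length $m$ is a \emph{candidate} if $P[1\ldots m-1]$ and $P[2\ldots m]$ are both accepted. Hence every proper substring of a candidate is accepted. A candidate that reaches Line~\ref{line:test} is called \emph{tested}. The next three subsections define the comparisons, the cuts and the decoys. Section~\ref{sec:performance} gives the efficient implementation.

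\begin{algorithm}[t]
\DontPrintSemicolon
Draw $\cut(U)$ independently for every Lyndon word $U$ with $|U|\le\ell/6$\;
Draw the set $F$ of active decoys, and let $\C_0$ consist of the empty string\;
\For{$m=1,\dots,\ell$}{
 \ForEach{candidate $P$ of length $m$}{
  \lIf{$P$ is periodic with root $U$ and $m\le(\cut(U)-1)|U|$}{accept $P$}
  \lElseIf{$P$ is periodic with root $U$ and $m\ge(\cut(U)+2)|U|$}{reject $P$}
  \Else{
   \lIf{a positive decoy in $F$ applies to $P$\label{line:test}}{accept $P$}
   \lElseIf{a negative decoy in $F$ applies to $P$}{reject $P$}
   \lElse{decide $P$ by a noisy comparison}
  }
 }
 Let $\C_m$ be the set of accepted strings of length $m$; leave the loop if $|\C_m|>N$\;
}
\KwRet $\bigcup_{m\ge1}\C_m$\;
\caption{Private frequent substring mining}\label{alg:main}
\end{algorithm}

\subsection{Noisy Comparisons}
The noise depends on the scale $k$ of the tested string. Let $(\Lambda_k,L_k)\doteq(L_0,L_0)$ if $k\le\mu$, and $(\Lambda_k,L_k)\doteq(\Lambda,L)$ otherwise. The first case serves only to make the dependence on $\beta$ additive. We have
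\begin{equation}\label{eq:budget}
k\Lambda+\ln\tfrac1\beta\le2k\Lambda_k\ \text{ for all }k,\qquad k\Lambda+\ln\tfrac1\beta\le2L_k\ \text{ for }k\le\kappa .
\end{equation}
For $u\in(0,1)$, put $\phi=-\ln u$ and $\psi=-\ln(1-u)$, and define the increasing function
\[
Z_k(u)\doteq B\Lambda_k\Big[\ln\Big(1+\frac{\psi}{\Lambda_k}\Big)-3\ln\Big(1+\frac{L_k^{2/3}\phi^{1/3}}{\Lambda_k}\Big)\Big].
\]
A \emph{noisy comparison} for $P$ draws $u$ uniformly from $(0,1)$. It accepts if $u<e^{-4L_k}$ and rejects if $u>1-e^{-4L_k}$. We call such draws \emph{extreme}. For any other draw it accepts exactly when $f_\D(P)\ge\tau+Z_k(u)$.

Let $a_k(x)\in(0,1)$ be the probability of acceptance at frequency $x\in\mathbb R$. It is continuous, piecewise smooth and nondecreasing. Put $\phi_k\doteq-\ln a_k$ and $\psi_k\doteq-\ln(1-a_k)$.

\begin{lemma}\label{lem:noise}
If $u$ is not extreme, then $|Z_k(u)|<\alpha$. Wherever the derivatives exist,
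\[
B|\phi_k'|\le\frac{\phi_k}{\Lambda_k}+\Big(\frac{\phi_k}{L_k}\Big)^{2/3},\qquad B|\psi_k'|\le1+\frac{\psi_k}{\Lambda_k}.
\]
\end{lemma}
\begin{proof}
If $u$ is not extreme, then $\phi,\psi\le4L_k$, so $|Z_k(u)|\le3B\Lambda_k\ln(1+2L_k/\Lambda_k)<\alpha$. Where $a_k$ is not constant, $Z_k(a_k(x))=x-\tau$. Differentiating this identity gives
\[
\frac{B|\psi_k'|}{1+\psi_k/\Lambda_k}+\frac{B|\phi_k'|}{\phi_k/\Lambda_k+(\phi_k/L_k)^{2/3}}=1.\qedhere
\]
\end{proof}

\subsection{Cuts for Periodic Strings}
Let $U$ be a Lyndon word of length $p\le\ell/6$. Put $y_4\doteq\infty$ and $y_j\doteq f_\D(U^j)$ for $j\ge5$, and let
\[
\lambda_p\doteq\alpha^{-1}\big(\ln(10+2\ln\ell)+\min\{L_0+p\Lambda,\ 3L\}\big).
\]
We draw $\cut(U)=j\in\{4,\dots,\lfloor\ell/p\rfloor\}$ with probability proportional to
\[
w_j\exp\big(-\lambda_p\operatorname{dist}(\tau,[y_{j+1},y_j])\big),\qquad w_j\doteq\min\Big\{1,\ \lambda_p(y_j-y_{j+1})+\frac1{j-4}\Big\},\quad w_4\doteq1.
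\]
This is an exponential mechanism~\cite{MT} whose weights favour the exponents at which the frequency drops. The cut $j$ is \emph{good} if $y_j>\tau-\alpha$ and $y_{j+1}<\tau+\alpha$. The following lemma is proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:cuts}
\begin{enumerate}[label=(\alph*),nosep]
\item With probability at least $1-\beta/32$, every $U$ with $f_\D(U^5)>\tau-\alpha$ has a good cut.
\item The joint distributions of all cuts before and after adding one string to the dataset are $O(\ell/B)$-indistinguishable.
\end{enumerate}
\end{lemma}

\subsection{Decoys}
Decoys are defined once the cuts are fixed. A \emph{$k$-frame} is a string $W$ of length at most $\ell$ such that
\begin{itemize}[nosep]
\item $|W|\le13k$, or
\item $W$ is periodic with a root $U$ of length less than $2k$, and $\big||W|-\cut(U)|U|\big|\le5k$.
\end{itemize}
By Lemma~\ref{lem:periods}(a), a $k$-frame is determined by its \emph{head} $W[1\ldots\min\{|W|,13k\}]$ and a \emph{tag} with $10k+2$ possible values. The tag either says that $W$ equals its head, or gives $|W|-\cut(U)|U|$.

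A \emph{literal decoy} of scale $k$ consists of a sign, a $k$-frame $W$, and a family $\mathcal A$ of intervals of $W$. No interval of $\mathcal A$ contains another, and each starts in the first $13k$ positions and ends in the last $13k$ positions of $W$. A positive literal decoy \emph{applies} to all substrings of the strings $W[I]$, $I\in\mathcal A$. A negative one applies only to the strings $W[I]$ themselves. The family $\mathcal A$ is determined by its sets of left and right endpoints, so there are $e^{O(k\Lambda)}$ literal decoys of scale $k$.

\emph{Pointer decoys} exist for the scales $k>\kappa$ and are always positive. A pointer decoy consists of a tag and a list of at most $26$ pairs $(m,i)$ with $m\le k/2$ and $i\le N$. The pair $(m,i)$ names the $i$-th string of $\C_m$ in lexicographic order. Suppose that the named strings exist and that their concatenation and the tag are the head and tag of a $k$-frame $W$. Then the decoy applies to the substrings of $W$ of scale at least $k$. Otherwise it applies to nothing. These substrings have length at least $k$, so the names are resolved before they are needed. There are $e^{O(L)}$ pointer decoys of scale $k$.

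All decoys are activated independently. If there are $M$ decoys of one kind and scale $k$, each is active with the probability $\pi$ defined by $(1-\pi)^M=1-\beta/(8k)$. Then $\pi\ge\beta/(8kM)$, so
\begin{equation}\label{eq:prior}
\ln\frac1\pi=O\Big(k\Lambda+\ln\frac1\beta\Big)\ \text{ for literal decoys},\qquad\ln\frac1\pi=O(L)\ \text{ for pointer decoys}.
\end{equation}
The probability that any decoy is active is at most $2\sum_k\beta/(8k)\le\beta/2$.

\section{Analysis}\label{sec:analysis}

\subsection{Correctness}
At most $\ell N^2\le e^{3L}$ strings are tested. A string with smallest period $p$ is determined by its first $p$ symbols and its length, and for given first $p$ symbols at most $8p$ lengths can be tested. So at most $\sum_{p<2\mu}8pq^p\le8(2q)^{2\mu}=8/\beta^2$ tested strings have scale at most $\mu$. We may therefore take the uniform draws from two lists generated in advance: $\lfloor8/\beta^2\rfloor$ draws for the scales $k\le\mu$, and $\ell N^2$ draws for the others.

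Let $\mathcal E$ be the event that no decoy is active and neither list contains an extreme draw. Let $\mathcal G$ be the event that $\mathcal E$ and the event of Lemma~\ref{lem:cuts}(a) both hold. Then $\mathcal G$ fails with probability at most
\[
\beta/2+16\beta^{-2}e^{-4L_0}+2e^{-L}+\beta/32<\beta .
\]

\begin{lemma}\label{lem:correct}
On $\mathcal G$, every accepted string has frequency greater than $\tau-\alpha$, and every string of frequency at least $\tau+\alpha$ is accepted. In particular, the output is a $(\tu,\tl)$-IE set.
\end{lemma}
\begin{proof}
We use induction on the length $m$. A string of frequency at least $\tau+\alpha$ is a candidate by the induction hypothesis. By Lemma~\ref{lem:noise}, both claims hold for tested strings.

Let $P$ be an untested candidate, with root $U$ and $j=\cut(U)$. Since $U^5$ is a proper substring of $P$, it is accepted, and so the cut is good. If $m\le(j-1)|U|$, then $P$ is a substring of $U^j$ and $f_\D(P)>\tau-\alpha$. If $m\ge(j+2)|U|$, then $P$ contains $U^{j+1}$ and $f_\D(P)<\tau+\alpha$.

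Finally, $|\C_m|\le\min\{q^\ell,n\ell/\alpha\}\le\min\{q^\ell,\eps n\}\le N$, so the loop is not left early.
\end{proof}

\subsection{Privacy}

\begin{lemma}\label{lem:privacy}
Algorithm~\ref{alg:main} is $\eps$-DP.
\end{lemma}

Two neighbouring datasets are obtained by adding one string to a common dataset $\D_0$. We run the algorithm on $\D_0$ with the same parameters. By Lemma~\ref{lem:cuts}(b) and composition, it suffices to prove the following: for fixed cuts, adding a string $S$ to $\D_0$ changes the log-probability of every output by $O(\ell/B)$. A large $K_0$ then gives Lemma~\ref{lem:privacy}.

Fix the cuts, the string $S$ and a possible output $Y$. The output determines which strings are tested, what their outcomes are, and which decoys apply to them. For $t\in[0,1]$, let $\Pr_t[Y]$ be the probability of $Y$ when the comparisons use the frequencies $x_t\doteq f_{\D_0}+tf_S$. We will show that $|\frac{d}{dt}\ln\Pr_t[Y]|=O(\ell/B)$.

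\paragraph{Costs.}
Given the set $F$ of active decoys, define the \emph{cost} $\xi(P)$ of a tested string $P$ of scale $k$ as follows. It is $0$ if some decoy in $F$ applies to $P$. Otherwise it is $\phi_k(x_t(P))$ if $P$ is accepted, and $\psi_k(x_t(P))$ if $P$ is rejected. Then $\Pr_t[Y]=\sum_F\Pi(F)$, where $\Pi(F)=0$ if $F$ forces an outcome that contradicts $Y$, and otherwise
\[
\Pi(F)=\Pr[F]\cdot\exp\Big(-\sum_{P\text{ tested}}\xi(P)\Big).
\]
Note that $\Pi(\emptyset)>0$. Below, $\E$ is the expectation over $F$ drawn proportionally to $\Pi(F)$.

An interval $I$ of $S$ inherits its period, scale, cost and status from the string $S[I]$. A string $P$ corresponds to $f_S(P)=\frac d{dt}x_t(P)$ intervals. So Lemma~\ref{lem:noise} gives
\begin{equation}\label{eq:loss}
B\Big|\frac{d}{dt}\ln{\Pr}_t[Y]\Big|\le\E\sum_{I\text{ tested, accepted}}\Big(\frac{\xi(I)}{\Lambda_k}+\Big(\frac{\xi(I)}{L_k}\Big)^{2/3}\Big)+\E\sum_{I\text{ tested, rejected}}\Big(1+\frac{\xi(I)}{\Lambda_k}\Big),
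\end{equation}
where $k$ is the scale of $I$. We must bound the right side by $O(\ell)$.

Call a decoy \emph{consistent} if every tested string to which it applies has the outcome that its sign prescribes.

\begin{lemma}[Decoys bound costs]\label{lem:decoy}
Let $\omega$ be a consistent decoy with activation probability $\pi$. Let $X$ be the total cost of the tested strings to which $\omega$ applies. Then $\E X\le\ln(1/\pi)$.
\end{lemma}
\begin{proof}
If $\omega\in F$, then $X(F)=0$. If $\omega\notin F$ and $\Pi(F)>0$, then adding $\omega$ contradicts no outcome and removes the costs counted in $X$. So $\Pi(F\cup\{\omega\})=\frac{\pi}{1-\pi}e^{X(F)}\Pi(F)$. Summing over $F$ gives
\[
\sum_Fe^{X(F)}\Pi(F)\le\Big(1+\frac{1-\pi}{\pi}\Big)\sum_{F\ni\omega}\Pi(F).
\]
Thus $\E e^X\le1/\pi$, and Jensen's inequality finishes the proof.
\end{proof}

\paragraph{Cells.}
A \emph{window} of scale $k$ is a range $(ak,(a+1)k]$ of positions of $S$, with $a\ge0$ an integer. Consider the tested intervals of scale $k$ that start in one such window. Those of length less than $12k$ form one \emph{cell}, and the others form a second cell. We ignore empty cells. There are $O(\ell/k)$ cells of scale $k$. The \emph{hull} of a set of intervals is the smallest interval that contains them all.

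\begin{lemma}\label{lem:cell}
Let $\mathcal K$ be a cell of scale $k$. Then
\begin{enumerate}[label=(\alph*),nosep]
\item $\E\sum_{I\in\mathcal K}\xi(I)=O(k\Lambda_k)$;
\item if the hull of $T\subseteq\mathcal K$ is accepted, then $\E\sum_{I\in T}\xi(I)=O(L_k)$ and $\E\sum_{I\in T}(\xi(I)/L_k)^{2/3}=O(|T|^{1/3})$.
\end{enumerate}
Moreover, fewer than $18k$ tested intervals of scale $k$ start at any one position.
\end{lemma}
\begin{proof}
Distinct members of $\mathcal K$ spell distinct strings. Otherwise, the distance between their starts would be a period smaller than $k$.

Next, the hull of any nonempty $T\subseteq\mathcal K$ spells a $k$-frame. This is clear if the members have length less than $12k$. Otherwise they are periodic, and any two overlap in more than $11k$ positions. By Lemma~\ref{lem:periods}(a), they and their hull have the same smallest period $p<2k$ and the same root $U$. As the members are tested, their lengths lie strictly between $(\cut(U)-1)p$ and $(\cut(U)+2)p$. The hull is less than $k$ longer than the longest member, so it is a $k$-frame. In both cases, every member starts in the first $k$ and ends in the last $13k$ positions of the hull. These length ranges also give the bound $12k+6k$ in the last claim.

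(a) Let $W$ be the string spelled by the hull of $\mathcal K$. The inclusion-maximal accepted members define a positive literal decoy on $W$. It is consistent, since substrings of accepted strings are accepted. No rejected member contains another, since proper substrings of tested strings are accepted. So the rejected members define a consistent negative decoy. By Lemma~\ref{lem:decoy} and~\eqref{eq:prior}, the expected cost of $\mathcal K$ is $O(k\Lambda+\ln(1/\beta))$. Now apply~\eqref{eq:budget}.

(b) For $k\le\kappa$, the first bound follows from the same estimate and~\eqref{eq:budget}. For $k>\kappa$, the head of the accepted hull is a concatenation of at most $26$ accepted strings of length at most $k/2$. Their ranks are at most $N$, because the algorithm went on to length $k$. So some pointer decoy names the hull. It is consistent and applies to all of $T$, and Lemma~\ref{lem:decoy} gives the first bound. By H\"older's and Jensen's inequalities,
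\[
\E\sum_{I\in T}(\xi(I)/L_k)^{2/3}\le|T|^{1/3}\Big(\E\sum_{I\in T}\xi(I)/L_k\Big)^{2/3}=O(|T|^{1/3}).\qedhere
\]
\end{proof}

Summing Lemma~\ref{lem:cell}(a) over all cells would lose a factor $\log\ell$. We will apply it only near the edge of a family of intervals, where the next lemma prevents this loss. Its proof is in Appendix~\ref{app:proofs}.

\begin{lemma}[Boundary lemma]\label{lem:boundary}
Let $R$ be a family of intervals of $S$ that is closed under taking subintervals. Call a window of scale $k$ \emph{critical for $R$} if some $J\in R$ starts in the window, has $k\le\per(S[J])\le72k$, and leaves $R$ when extended by $72k$ positions on both sides. (An interval that does not fit in $S$ is not in $R$.) Then the scales of all critical windows sum to $O(\ell)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:privacy}]
Call a cell \emph{interior} if its hull is accepted, and a \emph{frontier} cell otherwise. All members of an interior cell are accepted. We bound the right side of~\eqref{eq:loss} in three steps.

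\emph{Step 1: frontier cells.}
Let $R_1$ consist of the intervals of $S$ whose proper subintervals are all accepted. Every tested interval belongs to $R_1$. Extending a member of a cell of scale $k$ by $72k$ on both sides gives an interval that properly contains the hull. So the window of a frontier cell is critical for $R_1$. By Lemma~\ref{lem:boundary}, it suffices to show that a frontier cell of scale $k$ contributes $O(k)$.

The cell has at most one rejected member for each of its $k$ starting positions. The terms $\xi(I)/\Lambda_k$ contribute $O(k)$ by Lemma~\ref{lem:cell}(a).

For the terms $(\xi(I)/L_k)^{2/3}$, view the members as points $(i,j)$, with $i$ the start and $j$ the end, in a $16k\times16k$ grid with $i\ge1$. Colour a grid point black if $j<i$ or if $[i,j]$ is an accepted interval of $S$. The black set is closed under increasing $i$ and decreasing $j$. Partition it into maximal dyadic squares. Among the dyadic squares of side $2d$, each anti-diagonal has at most one that is only partly black. So the partition has $O(k/d)$ squares of side $d$. The members in one black square have their hull in that square, so this hull is accepted. By Lemma~\ref{lem:cell}(b), the total is $\sum_dO(k/d)\cdot O(d^{2/3})=O(k)$, where $d$ ranges over powers of two.

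\emph{Step 2: interior cells, except for the linear terms of scales $\mu<k\le\kappa$.}
A cell of scale $k$ has $O(k^2)$ members. By Lemma~\ref{lem:cell}(b), the terms $(\xi(I)/L_k)^{2/3}$ of all interior cells contribute $\sum_kO(\ell/k)\cdot O(k^{2/3})=O(\ell)$. The terms $\xi(I)/\Lambda_k$ contribute $O(L_k/\Lambda_k)$ per cell. Over the scales $k\le\mu$ this sums to $\sum_kO(\ell/k)=O(\ell)$. Over the scales $k>\kappa$ it sums to $\sum_{k>\kappa}O(\ell\kappa/k)=O(\ell)$.

\emph{Step 3: the remaining linear terms.}
Let $R_2$ be the family of accepted intervals of scale at most $\kappa$. It is closed under taking subintervals. For a tested $I\in R_2$, let $\xi'(I)\doteq\xi(I)$ if the scale of $I$ exceeds $\mu$, and $\xi'(I)\doteq0$ otherwise. It remains to prove that $\E\sum_I\xi'(I)=O(\ell\Lambda)$.

Fix a position $i$, and let $I_1\subset\dots\subset I_s$ be the tested members of $R_2$ that start at $i$. For every $F$ with $\Pi(F)>0$, the sequence $\xi'(I_r)$ is nondecreasing. To see this, note that scales increase and the frequencies $x_t$ decrease along the sequence, and that all scales above $\mu$ use the same decreasing function $\phi_k$. Also, a decoy in $F$ that applies to $I_{r+1}$ must be positive and literal, so it applies to $I_r$ as well. Hence
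\begin{equation}\label{eq:half}
\sum_{r\le s}\xi'(I_r)\le2\sum_{r>s/2}\xi'(I_r).
\end{equation}

Let $r>s/2$, and let $k$ be the scale of $I_r$. We claim that the window of scale $k$ containing $i$ is critical for $R_2$. By the last claim of Lemma~\ref{lem:cell}, applied to all scales up to $k$, we have $r<36k$. So $s<72k$. Let $J$ be the longest among $I_r$ and the periodic members of $R_2$ that start at $i$, and let $p\ge k$ be its smallest period. If $J=I_r$, then $p<2k$. Otherwise $J$ is periodic. By Lemma~\ref{lem:periods}(a), its prefixes of lengths $2p,\dots,6p-1$ have smallest period $p$. They are accepted and not periodic, hence tested, so $4p\le s$ and $p<18k$. In either case, every longer member of $R_2$ that starts at $i$ is not periodic, hence tested. There are fewer than $72k$ of these, so $J$ leaves $R_2$ when extended by $72k$. This proves the claim.

Thus every interval on the right side of~\eqref{eq:half} lies in a cell whose window is critical for $R_2$. The set of these cells does not depend on $F$. By Lemma~\ref{lem:cell}(a), such a cell of scale $k>\mu$ has expected cost $O(k\Lambda)$. Lemma~\ref{lem:boundary} gives $\E\sum_I\xi'(I)=O(\ell\Lambda)$.

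So the right side of~\eqref{eq:loss} is $O(\ell)$, with an absolute constant. Integrating over $t\in[0,1]$ completes the proof.
\end{proof}

\subsection{Performance}\label{sec:performance}

\begin{lemma}\label{lem:time}
The output distribution of Algorithm~\ref{alg:main} can be sampled exactly by a procedure that uses $O(n\ell)$ time and space on the event $\mathcal G$.
\end{lemma}
\begin{proof}
Let $\theta\doteq\tau-\alpha$. The hypothesis of Theorem~\ref{thm:main} gives $\theta\ge\ell$. Let $T$ be the trie of all strings of frequency greater than $\theta$. Occurrences of distinct leaves of $T$ start at distinct positions of the dataset. So $T$ has at most $n\ell/\theta\le n$ leaves and $O(n\ell)$ nodes, and we can afford $O(\ell)$ time per leaf.

\emph{The trie.} Rename the symbols by radix sort, build the suffix tree of $\D$ in linear time~\cite{Farach}, and extract $T$ with its frequencies. We compute the suffix links of $T$ level by level. Group the nodes of a level by their link $Q$, write the children of $Q$ into an array indexed by symbols, and read off the links of the children of each node in the group. This takes constant time per node.

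\emph{Periods and roots.} The failure function~\cite{KMP} of each leaf string gives the smallest period $p$ of every node. At each node of depth $5p$ or $6p$, compute the least rotation of the first $p$ symbols in $O(p)$ time~\cite{Booth}. At depth $5p$ this identifies the Lyndon words $U$ with $U^5\in T$. From a node of depth $6p$ and root $U$, we reach the node $U^5$ with $O(p)$ parent and suffix links. Deeper periodic nodes with the same period inherit this pointer. By Lemma~\ref{lem:periods}(a), the distinct values of $p$ that occur here along one path grow geometrically, so the work is $O(\ell)$ per leaf.

\emph{Cuts.} By Lemma~\ref{lem:periods}(b), $\sum_Uf_\D(U^5)\le2n\ell$. So at most $2n$ Lyndon words have $U^5\in T$, and the suffix tree lists all their occurrences in $O(n\ell)$ total time. Chaining the occurrences of $U^5$ that are $|U|$ apart gives all frequencies $f_\D(U^j)$. We draw each of these cuts in $O(\ell)$ time and check whether it is good.

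\emph{Mining.} The event $\mathcal E$ is independent of the cuts, and its probability is a product of $O(1+\log\ell)$ explicit factors. We decide it with one coin flip, and so learn whether $\mathcal G$ holds. If it does not, we run Algorithm~\ref{alg:main} as written, drawing the remaining randomness from its conditional distribution. If it does, then by Lemma~\ref{lem:correct} only nodes of $T$ can be accepted, and the draws are independent and uniform on the non-extreme range. We process $T$ by depth. The parent and the suffix link tell whether a node is a candidate, and each decision takes constant time.
\end{proof}

Lemmas~\ref{lem:correct}, \ref{lem:privacy} and~\ref{lem:time} prove Theorem~\ref{thm:main}.

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $\eps\le1/2$ and $\beta\le1/3$, and suppose that an $\eps$-DP $(\tu,\tl,\beta)$-miner exists.
\begin{enumerate}[label=(\alph*)]
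\item $\tu=\Omega\big(\ell\cdot\min\{n,\ \eps^{-1}(\ln(q/\beta)+\ln\ln(3\ell))\}\big)$.
\item Suppose that $\tl>0$. Let $\rho\doteq\min\{\eps\tl/\ell,\ n\ell/\tl\}$ and $H'\doteq\min\{\ell,\log_q\rho\}$. If $H'$ exceeds an absolute constant, then $\tu-\tl=\Omega(\eps^{-1}\ell\ln q\cdot\ln H')$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tight}
Let $\eps\le1/2$, $\beta\le1/3$ and $\eps n\ge\ell+\ln(q/\beta)$. The least gap that $\eps$-DP miners can achieve for every $\tl\ge0$ is $\Theta(\Gamma)$. If, in addition, $q$ is fixed and $\eps n\le\exp((\ln\ell)^{O(1)})$, then the least achievable $\tu$ is $\Theta(\eps^{-1}\ell(\ln\ln\ell+\ln(1/\beta)))$.
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:main}. Under the hypothesis, $H=\Theta(2+\min\{\ell,\log_q(\eps n)\})$. Theorem~\ref{thm:lower}(a) with $\tl=0$ gives a gap of $\Omega(\eps^{-1}\ell\ln(q/\beta))$. This covers the term in $\beta$ and the case of bounded $H$. For large $H$, apply (b) with $\tl=\ell\sqrt{n/\eps}$, for which $\rho=\sqrt{\eps n}$. The second claim follows from (a).
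\end{proof}

In the proofs we assume that the miner ignores the order of the users, since it can first permute them at random. Users whose strings are not specified hold the one-symbol string $1$.

\subsection{The Smallest Threshold}
\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Both terms come from packing arguments~\cite{HT}. Let $g\doteq\lceil3\tu/\ell\rceil$. We may assume that $g\le n$. Let $\D_0$ be the dataset in which every user holds $1$.

For a symbol $a\ne1$, let $g$ users hold $a^\ell$. With probability at least $2/3$, the only reported symbol other than $1$ is $a$. These $q-1$ events are disjoint, and each is an error on $\D_0$. Group privacy gives $\frac23(q-1)e^{-\eps g}\le\beta$. So $\eps g=\Omega(\ln(q/\beta))$. Also $\eps g\ge\ln2$, so $g\ge2$ and $\tu\ge g\ell/6$.

For $1\le j\le\log_4\ell$, let $g$ users hold $(0^{4^j-1}1)^{\lfloor\ell/4^j\rfloor}$. This string contains $0^{4^{j-1}}$ at least $3\ell/8$ times and does not contain $0^{4^j}$. So, with probability at least $2/3$, the least $i\ge0$ for which $0^{4^i}$ is not reported equals $j$. These events are disjoint, and comparison with $\D_0$ gives $\frac23\lfloor\log_4\ell\rfloor e^{-\eps g}\le1$. Together with $\eps g\ge\ln 2$, this gives $\eps g=\Omega(\ln\ln(3\ell))$.
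\end{proof}

\subsection{The Gap}
We embed a tree in the strings so that one group of users raises the frequencies along one root-to-leaf path. If the gap is small, the unreported nodes have few distinct frequencies, and so there are many ties for the maximum. Raising a path through tied nodes breaks the ties and makes the path cheap to describe. We show that this saves more information than privacy allows.

\paragraph{The embedding.}
Let $r\doteq1002$ and $b\doteq q^{1000}$. Let $h=4^t$ be the largest power of four with $3rh\le H'$. We may assume that $t\ge32$. Note that $3rh\le\ell$ and $\rho\ge b^{3h}$. Consider the complete $b$-ary tree of depth $h$, whose nodes are words over $b$ digits. Encode the digits by the $b$ strings of length $r$ that begin and end with $1$, and extend this encoding $E$ by concatenation.

To a non-root node $v$ of depth $|v|$ we assign the pattern $P_v\doteq0^{r+h-|v|}E(v)$. To a leaf $u$ we also assign the string $W_u\doteq0^{r+h}E(u)$. We call the strings $P_v$ and $W_u$ \emph{blocks}. Each has length at most $3rh$. In a concatenation of blocks, $0^r$ occurs only within the leading run of a block. Hence an occurrence of $P_v$ aligns $E(v)$ with the first codeword of a block. It cannot run past that block, because the next block begins with $0$. It follows that a block $W_u$ contributes one occurrence of $P_v$ for each $v$ on the path to $u$, that a block $P_v$ contributes one occurrence of $P_v$, and that there are no other occurrences.

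Let $\nu\doteq\lfloor\ell/(3rh)\rfloor$ and $g\doteq\lfloor\eps^{-1}h\ln q\rfloor$. A \emph{batch} for $u$ consists of $g$ users, each holding $W_u^\nu$. It contains $\eta\doteq g\nu$ blocks, and
\[
\frac{\ell\ln q}{12r\eps}\le\eta\le\frac{\ell\ln q}{\eps}.
\]
Let $\tau_0\doteq\lfloor\tl\rfloor$. Take nonnegative integers $z_v$ for the non-root nodes and $w_u$ for the leaves, with $\|z\|_1+\|w\|_1\le40b^h$. The dataset $\D(z,w)$ has $w_u$ batches for each leaf $u$. For each $v$ it also has
\[
\tau_0+\eta\Big(z_v-\sum_{u\text{ below or equal to }v}w_u\Big)
\]
copies of the block $P_v$. These copies are listed in a fixed order and packed $\nu$ to a user. The numbers are nonnegative because $40\eta b^h\le\tau_0$. By construction,
\[
f_{\D(z,w)}(P_v)=\tau_0+\eta z_v\le2\tau_0 .
\]
There are at most $2b^h$ nodes, hence at most $4b^h\tau_0$ blocks. They occupy at most $1+24rhb^hn/\rho\le n$ users, so the dataset is well defined.

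Draw all $z_v$ and $w_u$ independently, each equal to $i\ge0$ with probability $2^{-i-1}$. If $\D(z,w)$ is defined, let $Y$ be the output of the miner on it. All events below include the condition that $\D(z,w)$ is defined. Call $(z,w,Y)$ \emph{typical} if
\begin{enumerate}[label=(\roman*),nosep]
\item $\|z\|_1+\|w\|_1\le36b^h$;
\item for each node $v$ and each $s$ with $\sqrt h\le s\le h-|v|$, some node $s$ levels below $v$ has $z$-value $0$;
\item $Y$ is an IE set.
\end{enumerate}
By Markov's inequality, (i) fails with probability at most $1/12$. Condition (ii) fails with probability at most $2hb^h2^{-b^{\sqrt h}}\le1/12$. So the triple is typical with probability at least $\frac56\cdot\frac23>\frac12$.

Call $v$ \emph{silent} if $P_v\notin Y$. In a typical triple, every node with $z_v=0$ is silent, and every silent node has $z_v\le A\doteq\lfloor(\tu-\tau_0)/\eta\rfloor$.

\paragraph{Routes.}
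Among the silent nodes $s$ levels below $v$, let $\Top_s(v)$ be the set of those with the largest $z$-value. A \emph{route} is a root-to-leaf path divided into \emph{steps}, of one edge each, and \emph{jumps}, of one or more edges each. Its \emph{weight} is $b^{-(\text{number of steps})}$. A route is \emph{admissible} for $(z,Y)$ if each jump, say of length $s$ from $v$, ends in $\Top_s(v)$. It is \emph{strict} if, in addition, each of these sets $\Top_s(v)$ has only one element.

For any $(z,Y)$, the strict routes have total weight at most $3^h$. Indeed, there are at most $3^h$ ways to divide $h$ edges into steps and jumps, and for a fixed division a strict route is determined by its steps.

\begin{lemma}\label{lem:routes}
If $A+1\le t/8$, then for every typical triple the admissible routes have total weight at least $b^{h/192}$.
\end{lemma}
\begin{proof}
Consider the following random walk from the root. At a node $v$, if $|\Top_s(v)|\ge b^{s/8}$ for some $s\ge1$, take the least such $s$ and jump to a uniformly random element of $\Top_s(v)$. Otherwise, step to a uniformly random child. The walk produces an admissible route. Let $v_0,\dots,v_h$ be its path. Call the edge $v_iv_{i+1}$ \emph{covered} if it lies in a jump, and let $X$ be the number of covered edges. The probability of each route is at most its weight times $b^{-X/8}$. So the admissible routes have total weight at least $\E\,b^{X/8}\ge b^{\E X/8}$. It remains to show that $\E X\ge h/24$.

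Consider the $ht/2$ pairs $(i,s)$ with $0\le i<h/2$ and $s\in\{2^t,2^{t+1},\dots,2^{2t-1}\}$. By (ii), each set $\Top_s(v_i)$ is nonempty. Every pair is of at least one of four types.
\begin{enumerate}
\item \emph{The edge $v_iv_{i+1}$ is covered.} There are at most $tX$ such pairs.
\item \emph{At least $s/4$ of the $s/2$ edges between $v_i$ and $v_{i+s/2}$ are covered.} For each $s$ there are at most $2X$ such $i$, so there are at most $2tX$ such pairs.
\item \emph{No element of $\Top_s(v_i)$ lies below $v_{i+s/2}$.} Fix the depth $j=i+s$. The largest $z$-value of a silent node of depth $j$ below $v_d$ is nonincreasing in $d$, and it lies in $\{-\infty,0,\dots,A\}$. A pair of this type makes it fall between $d=j-s$ and $d=j-s/2$. For different $s$ these ranges share only endpoints. So there are at most $A+1$ such pairs for each $j$, and at most $h(A+1)\le ht/8$ in all.
\item \emph{None of the above.} Then the walk takes a step at $v_i$, so $|\Top_s(v_i)|<b^{s/8}$. It then passes through the ancestor at depth $i+s/2$ of one of these nodes, using more than $s/4$ steps. Given $v_i$, the path to each such ancestor determines which of its edges are steps, so it is followed with probability at most $b^{-s/4}$. Hence a fixed pair has this type with probability at most $b^{-s/8}\le1/2$.
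\end{enumerate}
Taking expectations gives $ht/2\le3t\,\E X+ht/8+ht/4$, that is, $\E X\ge h/24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Suppose that $A+1\le t/8$. Fix a route $\sigma$ ending at a leaf $u$. Consider the injective map that adds $1$ to $w_u$, adds $1$ to $z_v$ for each of the $h$ non-root nodes $v$ on $\sigma$, and leaves $Y$ unchanged. By (i), it sends a typical triple to one whose dataset is defined.

The map multiplies the probability of $(z,w)$ by $2^{-h-1}$. It does not change the number of copies of any block $P_v$, so its only effect on the dataset is to give $g$ unspecified users a new batch for $u$. By group privacy, the conditional probability of $Y$ falls by a factor of at most $e^{\eps g}\le q^h$. Moreover, if $\sigma$ was admissible, it becomes strict: at each depth only the node on $\sigma$ is raised, and the silent nodes stay the same. Therefore
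\[
\Pr[\text{the triple is typical and $\sigma$ is admissible}]\le2^{h+1}q^h\Pr[\sigma\text{ is strict}].
\]
Multiply by the weight of $\sigma$ and sum over all routes. Lemma~\ref{lem:routes} gives
\[
\tfrac12b^{h/192}\le2^{h+1}q^h3^h .
\]
As $b^{1/192}\ge q^5$, this implies $q^{4h}\le4\cdot6^h$, which is false. Hence $A>t/8-1$, and
\[
\tu-\tl\ge\eta A-1\ge\eta t/16=\Omega(\eps^{-1}\ell\ln q\cdot\ln H').\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The optimal worst-case gap for $\eps$-DP frequent substring mining is $\Theta(\Gamma)$, and it is attained in time linear in the input. The running time is guaranteed on the same event as the accuracy, and we have not optimized the constants.

One case remains open. Theorem~\ref{thm:lower}(b) needs a large $\tl$. At $\tl=0$ and constant $\beta$, our bounds place the optimal $\tu$, in units of $\ell/\eps$, between $\ln q+\ln\ln\ell$ and $\ln q\cdot\ln H$. These agree for fixed alphabets with quasi-polynomially many users, and whenever $H$ is bounded. We do not know which of them is the truth when, for example, the alphabet is binary and $n$ is exponential in $\ell$.

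\appendix

\section{Deferred Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:cuts}]
(a) Fix $U$ of length $p$, and write $\lambda=\lambda_p$. The intervals $[y_{j+1},y_j]$ tile $[0,\infty]$. Put
\[
\delta_j\doteq\min\{1,\lambda(y_j-y_{j+1})\},\qquad e_j\doteq e^{-\lambda\operatorname{dist}(\tau,[y_{j+1},y_j])},\qquad M_j\doteq\lambda\int_{y_{j+1}}^{y_j}e^{-\lambda|y-\tau|}\,dy .
\]
We have $M_j\le2\delta_je_j$ and $\sum_jM_j\ge1$, so $\sum_jw_je_j\ge1/2$. If $j$ is not good, its interval is at distance at least $\alpha$ from $\tau$. Then $e_j\le e^{-\lambda\alpha}$ and $M_j=(1-e^{-\lambda(y_j-y_{j+1})})e_j\ge\delta_je_j/2$. These $M_j$ sum to at most $2e^{-\lambda\alpha}$, and $\sum_j(w_j-\delta_j)\le1+\ln\ell$. Hence the cut fails to be good with probability at most
\[
2(4+1+\ln\ell)e^{-\lambda\alpha}\le e^{-L_0-p\Lambda}+e^{-3L}.
\]
For each $p$, at most $\min\{q^p,\eps n\}\le N$ words $U$ have $f_\D(U^5)>\tau-\alpha$. A union bound gives a failure probability of at most $e^{-L_0}\sum_p2^{-p}+\ell Ne^{-3L}\le\beta/32$.

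(b) Suppose that $S$ is added, and let $o_U\doteq f_S(U^5)$. Each finite $y_j$ grows by at most $o_U$, so $e_j$ changes by a factor of at most $e^{\lambda o_U}$. For $j\ge5$, the difference $y_j-y_{j+1}$ grows by the number $d_j$ of occurrences of $U^j$ in $S$ that are not followed by $U$. Deleting the first copy of $U$ from such an occurrence shows that $d_{j+1}\le d_j$. Also $\sum_{j\ge5}d_j=o_U$. So $d_j\le o_U/(j-4)$, and $w_j$ grows by a factor of at most $1+\lambda o_U$. After normalization, the two distributions of $\cut(U)$ are $4\lambda o_U$-indistinguishable.

By Lemma~\ref{lem:periods}(b), the sum of these parameters over all $U$ is at most
\[
4\sum_k\frac{\ell}{k}\lambda_{2k}=O\Big(\frac\ell\alpha\Big)\cdot\big(\ln(10+2\ln\ell)+L_0+\Lambda\ln(1+2\kappa)\big).
\]
Here we used $\lambda_{2k}\le\alpha^{-1}(\ln(10+2\ln\ell)+L_0+2k\Lambda)$ for $k\le\kappa$, and the bound with $3L=3\kappa\Lambda$ for $k>\kappa$. Since $\ln\ell\le L=\kappa\Lambda$, the last factor is $O(\alpha/B)$.
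\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
Identify the interval $[i,j]$ with the real segment $[i-1,j]$. For each critical window choose one witness $J$. If the window has scale $k$, let it \emph{charge} the real points within distance $k/4$ of the midpoint of $J$. These points have measure $k/2$, and they lie in $[0,\ell]$ because $|J|\ge k$. It suffices to show that every point $x$ is charged $O(1)$ times.

Let $x$ be a charged point, and let $m$ be the largest radius for which $[x-m,x+m]$ lies in a member of $R$. Suppose that a window of scale $k$ with witness $J$ charges $x$. Since $J\in R$, we have $m\ge|J|/2-k/4\ge k/4$. Since the extension of $J$ is not in $R$, and $R$ is closed under taking subintervals, we have $m<|J|/2+k/4+72k$. So the endpoints of $J$ are within $73k$ of $x-m$ and $x+m$. In particular, only $O(1)$ windows of each scale charge $x$.

It remains to bound the number of scales. Only $O(1)$ scales satisfy $m/200<k\le4m$. If $k\le m/200$, then $J$ contains $[x-m/2,x+m/2]$, and its smallest period is at most $72k<m/2$. By Lemma~\ref{lem:periods}(a), all such witnesses have the same smallest period $p$. Their scales lie in $[p/72,p]$, so there are $O(1)$ of them.
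\end{proof}

\section{Related Work}

\paragraph{Substring and $n$-gram Mining.}
The closest results are those of Bernardini et al.~\cite{BBGS} and Guo et al.~\cite{GHW}, whose formulation we follow. The algorithm of~\cite{BBGS} also estimates the frequency of every pattern, whereas ours only classifies patterns against one threshold. Kim et al.~\cite{Kim} generate candidates by the same prefix and suffix rule as we do, under approximate privacy and with composition over the lengths.

\paragraph{Heavy Nodes in Trees.}
PrivTree~\cite{ZXX} showed that a top-down search need not divide its budget among levels. Threshold classification on trees was studied by Ghazi et al.~\cite{GKKMW}, Lebeda et al.~\cite{LECB} and Bao et al.~\cite{BCXY}. Lebeda and Wu~\cite{LW} obtained the optimal pure-DP error for complete trees. In these works a record affects a single root-to-leaf path. In our setting it affects $\ell$ overlapping paths, and the improvement comes from the overlap.

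\paragraph{Noise Distributions and Mixtures.}
Ganesh and Zhao~\cite{GZ} and Dagan and Kur~\cite{DK} used noise with light or bounded tails to avoid union bounds under approximate privacy. The idea of letting the log-density steepen in the tails comes from their work. Mixing in a data-independent distribution to obtain pure privacy is a known device, used for example by Balcer and Vadhan~\cite{BV}, and fake users appear in the shuffle model~\cite{CZ}. Our decoys are a local, multi-scale form of such a mixture. Weighting the outcomes of an exponential mechanism by interval lengths is familiar from private quantile estimation~\cite{Smith}.

\paragraph{Lower Bounds.}
The bound of~\cite{BBGS} and Theorem~\ref{thm:lower}(a) are packing arguments in the sense of~\cite{HT}. Lower bounds that go beyond packing by working through the scales of a tree were recently proved for continual counting~\cite{BDL,HL}. Those results concern numerical answers to prefix sums, while Theorem~\ref{thm:lower}(b) applies to an algorithm that releases only one bit per pattern.

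\end{document}
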